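\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\G{\mathcal{G}}
\def\U{\mathcal{U}}
\def\V{\mathcal{V}}
\def\id{\mathrm{id}}

\begin{document}

\title[Idempotent ultrafilters for arithmetic operations]
{Idempotent ultrafilters for arithmetic operations:
\\
a converse to Ellis' Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a nonconstant operation on the natural numbers built from
sums, products and exponentiations has a nonprincipal idempotent ultrafilter
if and only if it is associative. In particular, there is no such ultrafilter
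for $y^x$ or for $n^xy$, as conjectured by Luperi Baglini and by Goswami and Patra.
Thus exponentiation satisfies a version of Hindman's Theorem,
but has no Galvin--Glazer ultrafilter.
\end{abstract}

\maketitle

\section*{Introduction}

Many infinite monochromatic patterns of arithmetic Ramsey theory come from
a single identity between ultrafilters. By \emph{Ellis' Lemma}, every
semigroup carries an idempotent ultrafilter, and Galvin and Glazer used this
fact to prove \emph{Hindman's Theorem}: in any finite coloring of
$\N=\{1,2,\ldots\}$ there is an infinite sequence whose finite sums are
monochromatic (see \cite[Chapters 2 and 5]{hs}).

Monochromatic patterns also exist for exponentiation, which is not associative.
J.~Sahasrabudhe \cite{sa} found the triples $\{a,b,b^a\}$, along with much larger finite
configurations. M.~Di Nasso and M.~Ragosta \cite{dr1} gave an ultrafilter
proof for triples, based on the operation $2^xy$, and obtained the first
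infinite patterns. In \cite{dr2} they went on to prove a full analogue of
Hindman's Theorem for $y^x$. No exponential idempotent appears in these
proofs, and one would like to know whether there is any.

Given $f:\N\times\N\to\N$, call an ultrafilter $\U$ on $\N$
\emph{$f$-idempotent} if $f_*(\U\otimes\U)=\U$, that is, if for every $A\subseteq\N$:
$$A\in\U\ \Leftrightarrow\ \{x\mid\{y\mid f(x,y)\in A\}\in\U\}\in\U.$$

\begin{itemize}
\item
\emph{Conjecture} (L.~Luperi Baglini \cite{lb}).
The operation $y^x$ has no nonprincipal idempotent ultrafilter.
\item
\emph{Conjecture} (S.~Goswami and S.K.~Patra \cite{gp}).
For $n\ge2$, the operation $n^xy$ has no idempotent ultrafilter.
\end{itemize}

It is shown in \cite{lb} that the reversed operation $x^y$ has no nonprincipal idempotent,
and that a nonprincipal idempotent for $y^x$ could not be a multiplicative idempotent.
It is shown in \cite{gp} that an idempotent for $n^xy$ could be neither an additive
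idempotent nor a member of the smallest ideal of $(\beta\N,\oplus)$.
The two exponentiations of ultrafilters are further compared in \cite{ls}.
As for polynomial operations, linear equations in $\beta\N$ are studied in \cite{hms};
Theorem B of \cite{rw} excludes the operations $ax^n+P(y)$ with $P(0)=0$, $P\ne0$,
other than $x+y$; and the idempotents of associative bilinear operations are exploited in \cite{dn}.

Here we prove both conjectures, and we answer the same question for every
operation that can be written with the three basic operations of arithmetic.
By an \emph{arithmetic operation} we mean a function $f:\N\times\N\to\N$
given by a term built from $x$, $y$ and constants in $\N$ by means of sums,
products and exponentiations.\footnote
{~This class is closed under exchanging $x$ and $y$, so the order of the
two limits in the definition of idempotent plays no role in the theorem.}

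\begin{maintheorem}
For a nonconstant arithmetic operation $f$ the following are equivalent.
\begin{enumerate}
\item
There exists a nonprincipal $f$-idempotent ultrafilter.
\item
$f$ is associative.
\item
$f$ has one of the forms $x$, $\ y$, $\ x+y+b$, $\ a(x-\beta)(y-\beta)+\beta$,
where $a,b,\beta\in\Q$.
\end{enumerate}
\end{maintheorem}

So, among arithmetic operations, Ellis' Lemma already accounts for all those that have
nonprincipal idempotents. This fails for general operations (see Remark \ref{floor}).

The usual way of excluding an identity between ultrafilters is to
exhibit a coloring that avoids the corresponding infinite pattern.
For $y^x$ no such coloring exists, by \cite{dr2}.
Our obstructions are instead built from the supposed idempotent itself.

The article has three sections. In Section 1 we prove the two conjectures by an
elementary $p$-adic argument, which also applies to a few other families of operations.
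In Section 2 we show that an ultrafilter cannot be recurrent along a thin subset of a
group of germs, nor along a nontrivial coset of a malnormal subgroup.
In Section 3 we use this fact to reduce an arbitrary arithmetic operation to the
families of Section 1.

\smallskip
We will repeatedly use the following classical fact (see \cite[Theorem 3.35]{hs}).

\smallskip
\noindent
\emph{Fixed Point Lemma.}
If $\V$ is an ultrafilter on a set $X$ and $W:X\to X$ satisfies $W_*(\V)=\V$,
then $\{x\mid W(x)=x\}\in\V$.

\medskip
\section{Exponential idempotents: a self-contained proof}

\begin{theorem}\label{exp}
There is no nonprincipal idempotent ultrafilter for $y^x$,
nor for $n^xy$ where $n\ge2$.
\end{theorem}

Since $n^xy>y$, the second operation has no principal idempotents either.
Before the proof, we record a consequence for the \emph{exponential-like}
operations of \cite{dr2}. Given a commutative semigroup $(S,*)$ and a homomorphism
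$\theta:(S,*)\to(\N,\cdot)$, these are defined by letting $a*_\theta b$ be the product of
$\theta(a)$ copies of $b$.

\begin{corollary}
An ultrafilter $\U$ on $S$ is idempotent for $*_\theta$ only in the trivial case
when $\{a\mid\theta(a)=1\}\in\U$.
\end{corollary}

\begin{proof}
We have $\theta(a*_\theta b)=\theta(b)^{\theta(a)}$, so $\theta_*(\U)$ is idempotent
for $y^x$. It is therefore the principal ultrafilter of a number $m$ with $m^m=m$.
\end{proof}

For the rest of this section, $f:\N\times\N\to\N$ is any function and $\U$ is a
nonprincipal $f$-idempotent ultrafilter. We write ``a.e.'' for
``for $\U$-almost all $x$, for $\U$-almost all $y$'', and limits are taken along $\U$.
Idempotency means that a property of natural numbers holds a.e.\ at $x$
if and only if it holds a.e.\ at $f(x,y)$.

\begin{lemma}\label{self}
Let $G:\N\to X$ and $W:X\to X$. If $G(x)=W(G(f(x,y)))$ a.e., or if
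$G(f(x,y))=W(G(x))$ a.e., then $G(f(x,y))=G(x)$ a.e.
\end{lemma}

\begin{proof}
Both $(x,y)\mapsto G(x)$ and $(x,y)\mapsto G(f(x,y))$ send $\U\otimes\U$
to $\V:=G_*(\U)$. Hence $W_*(\V)=\V$, and the Fixed Point Lemma applies.
\end{proof}

We will apply this lemma to the leading digits of the difference between a number and the
limit of $\U$. The study of leading digits is a standard device in the algebra of $\beta\N$
(see \cite{hs}). Fix a prime $p$. Let $v$ be the $p$-adic valuation, let
$u(t):=t\,p^{-v(t)}$ be the unit part of $t\in\Q_p^\times$, and let
$\sigma:=\lim x\in\Z_p$. ``Analytic near a point'' means given by a convergent power
series over $\Q_p$ on a neighborhood of that point.

\begin{lemma}\label{analytic}
Let $F$ be nonconstant and analytic near $\sigma$. If
$\lim_y f(x,y)=F(x)$ in $\Q_p$ for almost all $x$, then $F$ is the identity near $\sigma$.
\end{lemma}

\begin{proof}
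Taking the limit in $x$ gives $F(\sigma)=\sigma$. Write
$F(\sigma+t)=\sigma+ct^j+\ldots$ with $c\ne0$, and let $w(x):=v(x-\sigma)$.
Then $w$ is finite a.e.\ and tends to infinity, and
$w(f(x,y))=jw(x)+v(c)$ a.e. By Lemma \ref{self}, $j=1$ and $v(c)=0$.
So $F$ is an isometry near $\sigma$.

Assume that $F(\sigma+t)-(\sigma+t)=c't^m+\ldots$ with $c'\ne0$, and let $G(x)$ be the ball
$x+p^{(m+1)w(x)}\Z_p$. Almost everywhere, $G(f(x,y))$ is the ball of the same radius
as $G(x)$ that contains $F(G(x))$. By Lemma \ref{self} the two balls coincide, so
$v(F(x)-x)\ge(m+1)w(x)$ a.e. But this valuation equals $mw(x)+v(c')$ a.e., a contradiction.
\end{proof}

\begin{lemma}\label{cocycle}
Let $(K,+)$ be a compact abelian group, and let $G:\N\to X$, $\chi:X\to K$
and $k:\N\to K$ satisfy
$$\chi(G(f(x,y)))=k(x)+\chi(G(y))\quad\text{a.e.}$$
Suppose there is $\Gamma:K\to X$ that, for almost all $x$, is constantly equal to $G(x)$
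on a neighborhood of $k(x)$. Then $G$ is constant a.e.
\end{lemma}

\begin{proof}
Let $\tau:=\lim\chi(G(y))$. For almost all $x$ we have
$\lim_y\chi(G(f(x,y)))-\tau=k(x)$, and so
$G(x)=\Gamma(\chi(G(f(x,y)))-\tau)$ a.e. By Lemma \ref{self},
$G(f(x,y))=G(x)$ a.e. Then $\chi(G(y))=\chi(G(x))-k(x)$ a.e., so $\chi\circ G$ is
constant a.e. It follows that $k(x)=0$ and $G(x)=\Gamma(0)$ a.e.
\end{proof}

\begin{lemma}\label{unit}
Let $\xi:\N\to\Q_p$ be nonzero a.e., with $\lim\xi(x)=0$.
Let $\Phi$ be nonconstant and analytic near $0$. If
$\xi(f(x,y))=\Phi(\xi(x))\,\xi(y)$ a.e., then $\Phi(0)=0$.
\end{lemma}

\begin{proof}
Assume that $\Phi(0)\ne0$, and let $j\ge1$ be the order of vanishing of $\Phi-\Phi(0)$ at $0$.
Put
$$\eta_0:=\lim u(\xi(x))^j,\qquad\eta(x):=u(\xi(x))^j/\eta_0,\qquad
E(t):=\big(\Phi(t)\,p^{-v(\Phi(0))}\big)^j.$$
Then $\lim\eta(x)=1$, and $\lim_y\eta(f(x,y))=E(\xi(x))$ for almost all $x$.
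Hence $E(0)=1$, and $E(t)=1+ct^j(1+O(t))$ with $c\ne0$.

Let $w(x):=v(\eta(x)-1)$, which tends to infinity. Almost everywhere,
$$w(f(x,y))=w'(x):=j\,v(\xi(x))+v(c).$$
In particular $w$ is finite a.e. Moreover, $w(f(x,y))$ depends on $x$ only, whereas
$v(\xi(f(x,y)))$ tends to infinity with $y$. So the inequality $v(\xi)>3w$ holds a.e.\ at
$f(x,y)$, and therefore a.e.\ at $x$.

Let $G(x)$ be the ball $\eta(x)+p^{2w(x)}\Z_p$. Almost everywhere,
$$G(f(x,y))=E(\xi(x))+p^{2w'(x)}\Z_p.$$
This ball determines $E(\xi(x))-1$ up to a factor in $1+p^{w'(x)}\Z_p$.
Hence, for a suitable constant $C$, it determines $\xi(x)^j$ up to a factor in
$1+p^{v(\xi(x))-C}\Z_p$, and so it determines $\eta(x)$ modulo $p^{v(\xi(x))-C}$.
As $v(\xi(x))-C>2w(x)$ a.e., it determines $G(x)$. By Lemma \ref{self} the two balls
coincide. Thus $w'(x)=w(x)$ a.e., against $v(\xi(x))>3w(x)$.
\end{proof}

The next proposition lists all the operations that will be left after the reductions
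of Section 3. Theorem \ref{exp} is contained in items (3) and (4).

\begin{proposition}\label{basic}
Let $\U$ be a nonprincipal $f$-idempotent ultrafilter.
\begin{enumerate}
\item
If $f(x,y)=y+ax+b$ a.e., where $a\in\N$ and $b\in\Z$, then $a=1$.
\item
If $f(x,y)-\beta=A(x)(y-\beta)$ a.e., where $\beta\in\Q$ and $A\in\Q[x]$ is nonconstant,
then $A(x)=a(x-\beta)$ for some $a\in\Q$.
\item
Let $Z(y)=a y^m$ with $a,m\in\N$, and let $d$ be a nonconstant polynomial with
nonnegative integer coefficients. Then $Z(f(x,y))=Z(y)^{d(x)}$ does not hold a.e.
\item
Let $Z(y)=a(y-\rho)^m$ with $a,m\in\N$ and $\rho\in\Q$. Let $d(x)=bC^x$ be integer valued,
where $b\in\Q_{>0}$ and $C\ge2$ is an integer. Then neither
$Z(f(x,y))=d(x)Z(y)$ nor $Z(f(x,y))=Z(y)^{d(x)}$ holds a.e.
\end{enumerate}
\end{proposition}

\begin{proof}
(1). Apply Lemma \ref{analytic} with $p=2$ and $F(x)=\sigma+ax+b$.

\smallskip
(2). Take $p=2$. If $\sigma\ne\beta$, apply Lemma \ref{analytic} to
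$F(x)=\beta+A(x)(\sigma-\beta)$. If $\sigma=\beta$, then Lemma \ref{unit} with
$\xi(x)=x-\beta$ gives $A(\beta)=0$, and it remains to show that $A$ has degree $1$.

Let $j$ be the degree of $A$, and $a>0$ its leading coefficient.
Pick $\tau\in\R$ such that $\log_2(x-\beta)-\tau$ tends to $0$ modulo $1$,
and let $N(x)$ be the integer nearest to $\log_2(x-\beta)-\tau$. We have
$$\log_2(f(x,y)-\beta)=\log_2(y-\beta)+j\log_2(x-\beta)+\log_2a+\varepsilon(x)\quad\text{a.e.},$$
where $\varepsilon(x)\to0$. Hence $b:=j\tau+\log_2a$ is an integer, and
$N(f(x,y))=N(y)+jN(x)+b$ a.e. So $N_*(\U)$ is a nonprincipal idempotent
for $y+jx+b$, and $j=1$ by (1).

\smallskip
(3). Assume the identity holds a.e. Suppose first that some prime $p$ divides $Z(x)$ a.e.
Let $n(x):=v(Z(x))=v(a)+m\,v(x)$, so that
$$n(f(x,y))=d(x)\,n(y)\quad\text{a.e.}$$
Then $n(x)$, and hence $v(x)$, tends to infinity.
If $cx^j$ is the lowest term of $d(x)-d(0)$, we get
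\begin{equation}\label{val}
v(d(x)-d(0))=j\,\frac{n(x)-v(a)}{m}+v(c)\quad\text{a.e.}
\end{equation}

If $d(0)=0$, let $G(x):=v(n(x))$ and $k(x):=v(d(x))$, so that
$G(f(x,y))=k(x)+G(y)$ a.e. By \eqref{val}, $n(x)$ is an affine function of $k(x)$ with
rational coefficients. As $n(x)\ne0$, its valuation $G(x)$ is a $p$-adically locally
constant function of $k(x)$. By Lemma \ref{cocycle} with $K=\Z_p$, the function $G$ is
constant a.e. This is absurd, because $k(x)\ne0$ a.e.

If $d(0)\ne0$, apply Lemma \ref{cocycle} with $K=\Z_p^\times$, $G=n$, $\chi=u$ and
$k(x)=u(d(x))$. Indeed $k(x)=d(x)p^{-v(d(0))}$ a.e., so \eqref{val} expresses $n(x)$
as a locally constant function of $k(x)$. We get that $n$ is constant a.e., which is absurd.

Suppose now that there is no such prime. Then $a=1$, $x$ is odd a.e., and
$f(x,y)=y^{d(x)}$ a.e. Take $p=2$. There is a sign $s=\pm1$ such that
$x=s\exp L(x)$ a.e., where $L(x):=\log(sx)\in4\Z_2$. If $s=-1$ then $d(x)$ is odd a.e.,
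because $f(x,y)\equiv s\pmod 4$ a.e. So in both cases $d(s)\ne0$, and
$$f(x,y)=s\exp(d(x)L(y))\quad\text{a.e.}$$
Let $\lambda:=L(\sigma)$. If $\lambda\ne0$, Lemma \ref{analytic} gives
$\lambda\,d(x)=L(x)$ near $\sigma$. Then $\lambda\,d'(x)=1/x$, which is impossible for a polynomial.
If $\lambda=0$, we contradict Lemma \ref{unit} with $\xi=L$ and $\Phi(t)=d(s\exp t)$.

\smallskip
(4). Let $p$ be a prime factor of $C$. If the first identity holds a.e., let $\xi:=Z$.
If the second one holds a.e., let $\xi:=v\circ Z$ in case this is nonzero a.e.;
otherwise let $\xi$ be the $p$-adic logarithm of the unit $Z$, which is nonzero as soon as
$Z(x)\ne\pm1$. In all cases $\xi(f(x,y))=d(x)\xi(y)$ a.e., and $G:=v\circ\xi$ extends to a
locally constant function on an open subset of $\Q_p$ that contains almost all $x$.
We have $G(f(x,y))=k(x)+G(y)$ a.e., where $k(x)=v(b)+x\,v(C)$.
So $G(x)$ is a locally constant function of $k(x)\in\Z_p$.
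By Lemma \ref{cocycle}, $G$ is constant a.e., against $k(x)\ne0$.
\end{proof}

\medskip
\section{Recurrence along thin sets and cosets}

In this section $\G$ is a countable group, under composition, of germs at $+\infty$ of
increasing unbounded real functions. We assume that every $g\ne\id$ in $\G$ satisfies
$g(y)\ne y$ for all large $y$. We fix a representative of each germ,
choosing the identity function for $\id$.

Let $\U$ be a nonprincipal ultrafilter on $\N$. We say that $\U$ is \emph{recurrent along}
$S\subseteq\G$ if for every $A\in\U$ there is $g\in S$ with $\{y\mid g(y)\in A\}\in\U$.
A set $S$ is \emph{thin} if $\{s\in S\mid hs\in S\}$ is finite for every $h\ne\id$.
A subgroup $H$ is \emph{malnormal} if $H\cap\gamma H\gamma^{-1}=\{\id\}$ for every
$\gamma\notin H$. In that case an element of $\G$ is determined by its action
on any two distinct cosets in $\G/H$.

\begin{theorem}\label{rec}
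$\U$ is not recurrent along $S$ in either of the following cases:
\begin{itemize}
\item[(a)]
$S$ is thin and $\id\notin S$;
\item[(b)]
$S=s_0H$, where $H$ is a malnormal subgroup and $s_0\notin H$.
\end{itemize}
\end{theorem}

The proof writes each number as a word over $\G$, in such a way that applying an element of
$\G$ adds a prefix. Decompositions into words of this kind are in the spirit of
Y.~Zelenyuk's local isomorphism technique (see \cite{ze} and \cite[Chapter 7]{hs}).
We then attach to the word an integer that increases by $1$ whenever an element of $S$ is applied.

We may assume that $S\ne\emptyset$. In case (a) we put $H:=\{\id\}$.

\smallskip
\noindent
\emph{Height.}
Write $\G$ as the union of finite sets $\G_1\subseteq\G_2\subseteq\ldots$,
with $\id\in\G_1$ (and $s_0\in\G_1$ in case (b)), such that:
\begin{itemize}
\item[(H1)]
If $g,h\in\G_n$ then $g^{\pm1}h^{\pm1}\in\G_{n+1}$.
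\item[(H2a)]
In case (a): if $\id\ne h\in\G_n$ and $s,hs\in S$, then $s\in\G_{n+1}$.
\item[(H2b)]
In case (b): if $a,b,a',b'\in\G_n$, $aH\ne bH$, $gaH=a'H$ and $gbH=b'H$, then $g\in\G_{n+1}$.
\end{itemize}
This is possible, as only finitely many elements are required at each stage.
The \emph{height} $|g|$ is the least $n$ with $g\in\G_n$.

\smallskip
\noindent
\emph{Depth.}
By the Fixed Point Lemma, for every $g\ne\id$ there is $B\in\U$ with $g(B)\cap B=\emptyset$.
So we can pick sets $D_1\supseteq D_2\supseteq\ldots$ in $\U$ such that
for all $y\in D_n$ and $g,h\in\G_n$:
\begin{itemize}
\item[(D1)]
$g(y)\ge n$ and $g(h(y))=(gh)(y)$, all these values being defined.
\item[(D2)]
If $g\ne\id$ then $g(y)\notin D_n$.
\end{itemize}
The \emph{depth} $\delta(x)$ of a real number $x$ is the greatest $n$ with $x\in D_n$,
or $0$ if there is none. It is finite by (D1) with $g=\id$.

\smallskip
\noindent
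\emph{Words.}
A \emph{splitting} of $x$ is a pair $(\ell,x')$ such that $\ell\ne\id$,
$\delta(x')\ge|\ell|+10$ and $x=\ell(x')$. For each $x$ that has a splitting, choose one
with $|\ell|$ minimal. Starting from $x_0=x$, let $(\ell_i,x_i)$ be the chosen splitting of
$x_{i-1}$, as long as there is one. By (D2) we have $\delta(x_{i-1})<|\ell_i|$, and hence
\begin{equation}\label{gap}
|\ell_1|>\delta(x)\qquad\text{and}\qquad|\ell_{i+1}|>|\ell_i|+10.
\end{equation}
Let $\pi(i,j):=\ell_{i+1}\cdots\ell_j$, with $\pi(i,i)=\id$, and let $g_j:=\pi(0,j)$.
From (H1) and \eqref{gap} it follows by induction on $j$ that
\begin{equation}\label{prod}
|\ell_j|-1\ \le\ |\pi(i,j)|\ \le\ |\ell_j|+1\qquad\text{for }i<j.
\end{equation}
By (D1), $x=g_j(x_j)$ and $x\ge\delta(x_j)>|\ell_j|$. So the process stops, and it
produces a finite, possibly empty, \emph{word} $\omega(x)=(\ell_1,\ldots,\ell_n)$.

\begin{lemma}\label{concat}
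Let $g\ne\id$ and $\delta(y)\ge|g|+11$. Then $\omega(g(y))$ consists of a nonempty word
$(\ell_1,\ldots,\ell_j)$ followed by $\omega(y)$, where
$\ell_1\cdots\ell_j=g$ and $|\ell_j|\le|g|+1$.
\end{lemma}

\begin{proof}
Let $x:=g(y)$ and $h_i:=g_i^{-1}g$. Suppose that $h_i\ne\id$, $x_i=h_i(y)$ and
$|h_i|\le|g|+1$, as is the case for $i=0$. Then $(h_i,y)$ is a splitting of $x_i$, so
$\ell_{i+1}$ is defined and $|\ell_{i+1}|\le|g|+1$. Applying $\ell_{i+1}^{-1}$ to
$\ell_{i+1}(x_{i+1})=h_i(y)$, and using (D1), we get $x_{i+1}=h_{i+1}(y)$. Besides,
$$|h_{i+1}|\le\max\{|g|,\,|\ell_{i+1}|+1\}+1\le\delta(y).$$
If $h_{i+1}\ne\id$, then (D2) gives $|\ell_{i+1}|+10\le\delta(x_{i+1})<|h_{i+1}|$.
So the maximum above is $|g|$, we have $|h_{i+1}|\le|g|+1$, and the argument can be repeated.
Since $\omega(x)$ is finite, we reach $j\ge1$ with $h_j=\id$ and $x_j=y$.
\end{proof}

\noindent
\emph{Routes.}
Consider a word $(\ell_1,\ldots,\ell_n)$, with \emph{positions} $0,\ldots,n$.
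A \emph{step} is a pair of positions $i<j$. Its \emph{cost} is the least $|h|$
such that $\pi(i,j)\in hS$. A \emph{chain} from $i_0$ to $i_m$ is a sequence of positions
$i_0<i_1<\ldots<i_m$. Its cost is the sum of the costs of its steps $(i_{k-1},i_k)$,
and its \emph{weight} is the number of those steps with $\pi(i_{k-1},i_k)\notin H$.

By downward recursion, declare a position $j\ge1$ to be \emph{marked} if every chain
from $j$ to a later marked position has cost greater than $2|\ell_j|$.
Note that this depends only on $\ell_j,\ldots,\ell_n$.
A \emph{route} is a chain from $0$ to a marked position.

\begin{lemma}\label{weight}
If $|\ell_1|\ge M+10$, then all routes of cost at most $M$ have the same weight.
\end{lemma}

\begin{proof}
We first show that two such routes have the same endpoint. Assume that they end at
$z<z'$, and let $(i,j)$ be the step of the second route with $i\le z<j$.
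We have $\pi(z,j)=\pi(i,z)^{-1}\pi(i,j)$, so the step $(z,j)$ has cost at most $|\ell_z|+2$.
Following this step with the rest of the second route, we get a chain from $z$ to $z'$ of cost
at most $|\ell_z|+2+M\le2|\ell_z|$. This is impossible, as $z$ and $z'$ are marked.

\smallskip
\emph{Case} (a). We show that two chains from $0$ to $z$ of cost at most $M$ coincide.
By induction, it is enough to see that they have the same last step.
Assume that the last steps are $(i,z)$ and $(i',z)$ with $i<i'$. Write
$\pi(i,z)=hs$ and $\pi(i',z)=h's'$, where $s,s'\in S$ and $|h|,|h'|\le M$. Then
$$s=ks'\qquad\text{where}\quad k:=h^{-1}\pi(i,i')\,h'.$$
We have $|k|\le|\ell_{i'}|+3$. Also $k\ne\id$, because $|hh'^{-1}|\le M+1<|\pi(i,i')|$.
By (H2a), $|s'|\le|\ell_{i'}|+4$, and so $|\pi(i',z)|\le|\ell_{i'}|+5$.
This contradicts \eqref{gap} and \eqref{prod}.

\smallskip
\emph{Case} (b). If a step $(i,j)$ has cost at most $M$, then $g_jH=g_iaH$
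for some $a$ with $|a|\le M+1$; the step counts towards the weight exactly when $a\notin H$.
We prove the following claim by induction on the total number of steps.

\emph{Two chains from $0$, possibly with no steps, that have cost at most $M$ and end at
positions $z,z'$ with $g_zH=g_{z'}H$, have the same weight.}

A last step that does not count towards the weight can be deleted without changing the coset.
So we may assume that $g_zH=g_iaH$ and $g_{z'}H=g_{i'}a'H$, where $i\le i'$ are the
starting points of the last steps, $a,a'\notin H$, and $|a|,|a'|\le M+1$.
For a chain with no steps we take instead the position $0$ and the element $\id$.

Suppose that $i=i'$. Then $aH=a'H$, so either neither chain has any steps, or both do.
In the latter event we delete the two last steps and apply the inductive hypothesis.

Suppose that $i<i'$. Then $a'\notin H$, and the second chain has a step $(i'',i')$, so that
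$$g_{i'}H=g_{i''}a''H\qquad\text{and}\qquad g_{i'}a'H=g_iaH$$
with $|a''|\le M+1$. By \eqref{gap} and \eqref{prod}, the elements $\id$, $a'$,
$g_{i''}a''$ and $g_ia$ have height at most $|\ell_{i'}|-8$.
By (H2b), $|g_{i'}|\le|\ell_{i'}|-7$, against \eqref{prod}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rec}]
Assume that $\U$ is recurrent along $S$. Let $R_M$ be the set of $x\in\N$ such that
$\omega(x)$ has a route of cost at most $M$.
If $g\in S$ and $\delta(y)\ge|g|+11$, Lemma \ref{concat} provides a step $(0,j)$ of cost $1$
and weight $1$ in $\omega(g(y))$. Moreover, the chains from $j$ to later marked positions
of $\omega(g(y))$ are exactly the routes of $\omega(y)$, shifted by $j$.

Suppose first that $R_M\notin\U$ for every $M$. Pick $g\in S$ such that $g(y)\in\N\setminus R_1$ for
almost all $y$, and then pick such a $y$ with $\delta(y)\ge|g|+11$ and $y\notin R_{2|g|+2}$.
As $|\ell_j|\le|g|+1$, the position $j$ is marked. So $(0,j)$ is a route of cost $1$,
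and $g(y)\in R_1$, a contradiction.

Therefore $R_M\in\U$ for some $M$. Then, for some $\nu\le M$, the set $A$ of all
$x\in D_{M+11}$ such that $\omega(x)$ has a route of cost at most $M$ and weight $\nu$ belongs
to $\U$. Pick $g\in S$ and $y\in A$ with $\delta(y)\ge|g|+11$ and $g(y)\in A$.
The word $\omega(g(y))$ has a route of weight $\nu$, because $g(y)\in A$.
It also has a route of weight $\nu+1$, made of the step $(0,j)$ and of a route of $\omega(y)$.
Both have cost at most $M+1$, and $|\ell_1|>M+11$ by \eqref{gap}.
This contradicts Lemma \ref{weight}.
\end{proof}

\medskip
\section{Arbitrary arithmetic operations}

Every term defines a real analytic function of positive real arguments,
and this function is definable in the real exponential field $\R_{\exp}$.
We will use the following result (see \cite{wi}, and \cite[Chapter 3]{vdd} for monotonicity).

\begin{itemize}
\item
\emph{Wilkie's Theorem} (1996).
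$\R_{\exp}$ is o-minimal. In particular, a definable set of reals that is unbounded above contains
a half-line $(x_0,+\infty)$; and a definable function on such a half-line is eventually
constant or strictly monotone.
\end{itemize}

It follows that two terms in $x$ that agree at infinitely many natural numbers agree everywhere.
In this section, limits are ordinary limits at $+\infty$ unless otherwise stated.

We always assume that every subterm identically equal to $1$ has been replaced with the constant $1$.
For $x,y\ge2$, an easy induction then shows that all other subterms are at least $2$,
and that a term is at least as large as each of its subterms.
So, if $y$ occurs in an exponent of $t$, then $t\ge2^y$; and otherwise $t$ is a polynomial
in $y$ with nonnegative integer coefficients, for each fixed $x\in\N$.
In particular, a term in $x$ alone is either such a polynomial in $x$, or is at least $2^x$ for $x\ge2$.

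We need three lemmas about terms.

\begin{lemma}\label{shift}
Let $t(x)$ be a nonconstant term.
\begin{enumerate}
\item
If $t(x')=t(x)+k$ has infinitely many solutions in $\N$ for some $k\ne0$,
then $t$ is a polynomial of degree $1$.
\item
If $t(x')=k\,t(x)$ has infinitely many solutions in $\N$ for some $k\ne1$, then
either $t$ is a polynomial, or $t(x)=bC^x$ with $b\in\Q_{>0}$ and $C\ge2$ an integer.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $t$ is eventually strictly increasing, and by symmetry we may assume that $x'>x$.

(1). We have $t(x+1)-t(x)\le k$ infinitely often, hence eventually. So $t(x)=O(x)$.

(2). Suppose that $t(x)\ge2^x$. Then $\lim t(x+1)/t(x)\ge2$, so $x'-x$ is bounded.
Hence there is $j\ge1$ such that $t(x+j)=k\,t(x)$ infinitely often, and so for all $x$.
The function $t(x)k^{-x/j}$ is periodic and eventually monotone, hence constant.
Thus $t(x)=bC^x$. Since $t$ takes integer values on $\N$, the number $b$ is rational
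and $C$ is an integer.
\end{proof}

\begin{lemma}\label{limit}
Let $t(x,y)$ be a term where $y$ occurs in no exponent, and let $D(x)>0$ be definable.
Suppose that $\psi(y):=\lim_x\log t(x,y)/D(x)$ is finite for every $y\ge2$. Then, for large $y$,
$$\psi(y)=r_0+\sum_{j=1}^nr_j\log Q_j(y),$$
where the $r_j$ are nonnegative reals, and the $Q_j$ are nonzero polynomials with nonnegative coefficients.
\end{lemma}

\begin{proof}
By induction on $t$, for all $D$ at once. All the limits involved exist in $[0,+\infty]$.
If $x$ does not occur in $t$, then $t$ is a polynomial in $y$ and the claim is clear.
Otherwise $t\ge x$, and so $D(x)\to\infty$. If $t=x$, then $\psi$ is constant.
If $t=t_1t_2$, then $\psi=\psi_1+\psi_2$, where $\psi_i$ is the limit for $t_i$.
If $t=t_1+t_2$, then $\psi=\max\{\psi_1,\psi_2\}$, which eventually agrees with one of the two.
If $t=s^{e(x)}$, apply the inductive hypothesis to $s$ and $D/e$.
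\end{proof}

\begin{lemma}\label{positive}
Let $t(x)$ be a term and $q$ a real polynomial. If $\log t(x)-q(x)\to0$,
then $\log t(x)\ge q(x)$ for large $x$.
\end{lemma}

\begin{proof}
We show by induction that, for every term $s$ with $\log s$ polynomially bounded,
there are a real polynomial $q_s$ and $c>0$ such that one of the following holds for large $x$:
\begin{itemize}
\item[(I)]
$0\le\log s(x)-q_s(x)\le e^{-cx}$;
\item[(II)]
$\log s(x)=q_s(x)+cx^j\log x+O(x^j)$ for some integer $j\ge0$.
\end{itemize}
This is enough, because $t$ must then be of type (I) with $q_t=q$.

Constants are of type (I), and $x$ is of type (II). A product is of type (I) if both factors are,
and of type (II) otherwise. In a power, the exponent is polynomially bounded and hence is a
polynomial; so the power has the same type as its base.

Finally, let $s=s_1+s_2$ where eventually $s_1\ge s_2$.
If $s_1$ is of type (II), so is $s$, because $\log s=\log s_1+O(1)$.
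Let $s_1$ be of type (I). If $s_2$ is of type (I) and $q_{s_2}-q_{s_1}$ is a constant $\gamma$,
then $s$ is of type (I) with $q_s=q_{s_1}+\log(1+e^\gamma)$.
In the remaining cases, $s_1\ge s_2$ forces $q_{s_1}-q_{s_2}$ to have positive leading
coefficient and positive degree, greater than $j$ when $s_2$ is of type (II).
Then $s_2/s_1\le e^{-c'x}$ for some $c'>0$, and $s$ is of type (I) with $q_s=q_{s_1}$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
$(3)\Rightarrow(2)$ is a direct computation.

$(2)\Rightarrow(1)$. If $y$ does not occur in $f$, then $f=t(x)$ with $t$ unbounded and
$t(t(x))=t(x)$. So $f=x$, and every ultrafilter is idempotent.
Otherwise $f(x,y)\ge y$ for $x,y\ge2$. Then the nonprincipal ultrafilters form a closed
subsemigroup of the extension of $(\N,f)$ to $\beta\N$, and Ellis' Lemma applies.

$(1)\Rightarrow(3)$. Let $\U$ be a nonprincipal $f$-idempotent ultrafilter.
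If $y$ does not occur in $f$, then $f=x$ by the Fixed Point Lemma.
So assume that $y$ occurs in $f$, and that $f\ne y$.

\smallskip
\emph{Step 1: growth in $y$.}
Let $E_n$ be the $n$-th iterate of $y\mapsto2^y$, and let $\log^*y$ be the least $n\ge0$ with
$E_n(1)\ge y$. By induction on terms, there is $N$ such that $f(x,y)\le E_N(y)$ for $y\ge x\ge2$.
If $y$ occurred in an exponent, we would have
$$1\le\log^*f(x,y)-\log^*y\le N\quad\text{a.e.}$$
This is impossible, because $\log^*$ is constant modulo $N+1$ on a set in $\U$.

So $P_x:=f(x,\cdot)$ is a polynomial for every $x\in\N$. By induction on terms, and since any two
terms in $x$ are eventually comparable, for large $x$ the degree $d(x)\ge1$ and the leading
coefficient $A(x)$ of $P_x$ are given by terms. The constant coefficient $B(x)$ is a term or zero.

If $d$ is a constant $k\ge2$, then $\log\log f(x,y)-\log\log y\to\log k$ as $y\to\infty$.
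This is impossible, because $\log\log f(x,y)$ and $\log\log y$ have the same limit along
$\U\otimes\U$ in $\R/(2\log k)\Z$. The same argument with a single logarithm
shows that if $d=1$ and $A$ is constant, then $A=1$.

\smallskip
\emph{Step 2: a symmetry.}
Let $\G$ be the group generated by the germs of the $P_x$. Its elements are semialgebraic.
So each $g\in\G$ is analytic on a half-line, satisfies $g(y)\ne y$ for large $y$ unless $g=\id$,
and is asymptotic to $cy^k$ with $c,k>0$. We write $k=\deg g$.

By idempotency, $\U$ is recurrent along $\{P_x\mid x\ge x_0\}$ for every $x_0$.
If $x_0$ is large, this set does not contain $\id$, because $f\ne y$.
By Theorem \ref{rec}(a) it is not thin. So there is $h\ne\id$ in $\G$ such that
\begin{equation}\label{sym}
h\circ P_x=P_{x'}\quad\text{for arbitrarily large }x,x'\in\N,
\end{equation}
where necessarily $x\ne x'$.

\smallskip
\emph{Step 3: the case $d=1$.}
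Here $f(x,y)=A(x)y+B(x)$, and $\G$ is a group of affine maps with rational coefficients.
Let $h(y)=ky+b$. Then \eqref{sym} reads
$$A(x')=kA(x),\qquad B(x')=kB(x)+b.$$
If $A=1$, then $k=1$ and $b\ne0$. By Lemma \ref{shift}(1), $B$ has degree $1$,
and by Proposition \ref{basic}(1), $f(x,y)-x-y$ is constant.

Now let $A$ be nonconstant. Then $k\ne1$, since $A$ is eventually strictly increasing.
Let $\beta\in\Q$ be the fixed point of $h$. The function $(B-\beta)/A$ takes the same value at $x$
and $x'$, so it is eventually equal to a constant $\alpha$. This means that
$P_x(-\alpha)=\beta$ for large $x$. The stabilizer $H$ of $-\alpha$ in $\G$ is malnormal, because
an affine map other than the identity has at most one fixed point. The $P_x$ with $x$ large lie in
a single coset $s_0H$. By Theorem \ref{rec}(b) this coset is $H$, that is, $\beta=-\alpha$. Thus
$$f(x,y)-\beta=A(x)(y-\beta).$$
By Lemma \ref{shift}(2), $A$ is a polynomial or has the form $b'C^x$.
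The second possibility is excluded by Proposition \ref{basic}(4).
In the first, $A(x)=a(x-\beta)$ by Proposition \ref{basic}(2), and $f$ is as required.

\smallskip
It remains to reach a contradiction when $d$ is nonconstant.

\smallskip
\emph{Step 4: a linearizing coordinate.}
Let $k:=\deg h$. By \eqref{sym} we have $d(x')=k\,d(x)$. So $k\ne1$, and by replacing $h$ with
$h^{-1}$ we may assume that $k>1$. By Lemma \ref{shift}(2),
\begin{equation}\label{dform}
d\text{ is a polynomial, or }d(x)=bC^x.
\end{equation}
Pick $T>1$ such that on $(T,\infty)$ the function $h$ is analytic, $h(w)>w$, and
$\log h(w)-k\log w$ is bounded. The last expression converges as $w\to\infty$.
So, summing a telescoping series, we see that the limit\footnote
{~This is the logarithm of the classical B\"ottcher coordinate of $h$ at infinity.}
$$\Lambda(w):=\lim_{n\to\infty}k^{-n}\log h^n(w)$$
exists for $w>T$, where $h^n$ is the $n$-th iterate; and that $\Lambda(w)-\log w$ converges as $w\to\infty$.

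For large real $x$ let $\varphi(x):=d^{-1}(k\,d(x))>x$, and consider the definable condition
\begin{equation}\label{fun}
f(x,y)>T\quad\text{and}\quad h(f(x,y))=f(\varphi(x),y)\qquad\text{for all real }y\ge2.
\end{equation}
It holds for every large $x$ as in \eqref{sym}. Indeed $P_x(y)\ge2^{d(x)}>T$ for $y\ge2$,
and the identity extends from large $y$ to all $y\ge2$ by analyticity.
By o-minimality, there is $x_1\in\N$ such that \eqref{fun} holds for all real $x\ge x_1$.
We take $x_1$ so large that $d(x)\ge2$ is the degree of $P_x$ for all integers $x\ge x_1$.

Let $\psi(y):=\lim_x\log f(x,y)/d(x)$. Computing this limit along the sequence $\varphi^n(x)$,
which tends to infinity, we obtain from \eqref{fun} that
\begin{equation}\label{lin}
\Lambda(f(x,y))=d(x)\,\psi(y)\qquad\text{for }x\ge x_1\text{ and }y\ge2.
\end{equation}
In particular $\psi$ is finite, and $\psi(y)=\log y+O(1)$. By Lemma \ref{limit},
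$\psi$ is eventually strictly increasing, and for large $y$
$$\psi'(y)=\sum_{\rho\in E}\frac{m_\rho}{y-\rho}.$$
Here $E$ is a nonempty finite set of complex numbers, closed under conjugation and containing
no positive reals, and the $m_\rho$ are positive reals with sum $1$.

\smallskip
\emph{Step 5: reduction to powers.}
Consider the subgroup
$$H:=\{g\in\G\mid\psi(g(y))=\deg(g)\,\psi(y)\text{ for all large }y\}.$$
We claim that $H$ is malnormal. Let $g\ne\id$ and $\gamma gk\gamma^{-1}$ be replaced by the
following data: $g\ne\id$ is an element of $H$, and $\gamma\in\G$ is such that $\gamma g\gamma^{-1}\in H$.
Since $\psi$ is eventually injective, $\deg g\ne1$, and we may assume that $\deg g>1$.
For large $y$, the function $\theta:=\psi\circ\gamma-\deg(\gamma)\,\psi$ is bounded and satisfies
$\theta(g(y))=\deg(g)\,\theta(y)$. Iterating $g$, we get $\theta(y)=0$ for large $y$.
So $\gamma\in H$, as claimed.

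By \eqref{lin}, $P_{x_1}^{-1}P_x\in H$ for all integers $x\ge x_1$. Hence $\U$ is recurrent along
$P_{x_1}H$. By Theorem \ref{rec}(b), this coset is $H$. So for every integer $x\ge x_1$ we have
$\psi(P_x(y))=d(x)\psi(y)$ for large $y$. Differentiating, we get the identity of rational functions
$$\sum_{\rho\in E}m_\rho\frac{P_x'(y)}{P_x(y)-\rho}=d(x)\sum_{\rho\in E}\frac{m_\rho}{y-\rho}.$$
Comparing poles gives $P_x^{-1}(E)=E$. Since $P_x'$ has $d(x)-1$ roots counted with multiplicity,
$P_x^{-1}(E)$ has at least $d(x)|E|-(d(x)-1)$ elements. Therefore $E$ consists of a single point
$\rho$, which is real and $\le0$. Then $\psi(y)=\log(a(y-\rho))$ for some $a>0$ and all large $y$, and
\begin{equation}\label{power}
f(x,y)=a^{-1}\big(a(y-\rho)\big)^{d(x)}+\rho\qquad\text{for all }x,y\in\N\text{ with }x\ge x_1.
\end{equation}
The two leading coefficients of $P_{x_1}$ show that $\rho\in\Q$, and that $a^m\in\N$ for
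$m:=d(x_1)-1$. With $Z(y):=a^m(y-\rho)^m$, we have
$$Z(f(x,y))=Z(y)^{d(x)}\quad\text{a.e.}$$

By Proposition \ref{basic}(4) and \eqref{dform}, $d$ is a polynomial.
Fix an integer $y$ with $W:=a(y-\rho)>1$. By \eqref{power}, the term $t(x):=f(x,y)$ satisfies
$$\log t(x)-\big(d(x)\log W-\log a\big)=\log\big(1+a\rho\,W^{-d(x)}\big)\longrightarrow0.$$
Lemma \ref{positive} gives $\rho\ge0$. So $\rho=0$, and this contradicts Proposition \ref{basic}(3).
\end{proof}

\begin{remark}\label{floor}
Some restriction on the operations is necessary. The nonassociative operation
$f(x,y)=y+\lfloor\log_2x\rfloor$ has a nonprincipal idempotent. To see this, let $\mathcal{E}$ be an
additive idempotent, let $\V$ be its image under $n\mapsto3\cdot2^{n-1}$, and let
$\U:=\mathcal{E}\oplus\V$. The image of $\U$ under $\lfloor\log_2\rfloor$ is $\mathcal{E}$, and so
$f_*(\U\otimes\U)=\mathcal{E}\oplus\mathcal{E}\oplus\V=\U$.
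We do not know whether the Main Theorem remains true when subtraction is allowed.
The first case that our arguments leave open is $y^{x-1}$.
\end{remark}

\end{document}
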